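\documentclass[a4paper]{article}
\title{Which double brackets are pre-Calabi-Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\lr}[1]{\{\mkern-6mu\{#1\}\mkern-6mu\}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\YB}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
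\newcommand{\SI}{\operatorname{SI}}
\newcommand{\MC}{\operatorname{MC}}

\begin{document}
\maketitle

\hrulefill
\begin{abstract}
Fern\'andez and Herscovich proved that, over a field of characteristic zero, every double quasi-Poisson bracket extends to a pre-Calabi-Yau structure.
We show that this holds over a commutative ring if and only if every odd prime is invertible, so it is true in characteristic $2$ and false in every odd characteristic.
For all domains over an algebraically closed field of characteristic zero, and for many other prime algebras, we replace the quasi-Poisson hypothesis by a necessary and sufficient one: the associated triple bracket must be a coboundary.
If the domain is noncommutative, the extension is unique up to gauge equivalence. For a noncommutative free algebra $A$ of finite rank, it exists precisely when the induced bracket on $A/[A,A]$ is a Lie bracket.
We also explain the Bernoulli numbers in the higher multiplications, and prove that in general infinitely many of these multiplications must be nonzero.
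\end{abstract}
\hrulefill

\section{Introduction}

M. Van den Bergh introduced \textbf{double brackets} $\lr{\,,}:A^{\otimes2}\to A^{\otimes2}$ in \cite{VdB} as the noncommutative counterpart of bivector fields.
Each of them has an associated triple bracket, which plays the role of the Jacobiator.
The double bracket is \textbf{Poisson} if the triple bracket is zero, and \textbf{quasi-Poisson} if it equals a universal expression modelled on the quasi-Poisson manifolds of \cite{AKSM}.
The second class contains the brackets on path algebras that account for the Poisson structure of multiplicative quiver varieties (see \cite{VdB}), and the brackets attached to surfaces with boundary by G. Massuyeau and V. Turaev (see \cite{MT}).

A homotopical notion of noncommutative Poisson structure is that of a \textbf{pre-Calabi-Yau structure} (see \cite{KTV,Ye}), which for us is a cyclic $A_\infty$-structure $\{m_n\}$ on $A\oplus A^{\#}[-1]$ extending the product of $A$.
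A double bracket gives a candidate for $m_3$, and we say that it \textbf{extends} if suitable $m_4,m_5,\dots$ exist.
N. Iyudu, M. Kontsevich and Y. Vlassopoulos showed in \cite{IKV} that double Poisson brackets extend by zero; see \cite{FH1,LV} for differential graded and homotopy versions.
D. Fern\'andez and E. Herscovich then proved that double quasi-Poisson brackets extend over fields of characteristic zero (see \cite{FH}, Thm.~5.1).
Their extension has infinitely many nonzero multiplications, whose coefficients involve the Bernoulli numbers, and they asked for a conceptual explanation of these formulas.

The purpose of this article is to find the exact scope of that theorem.
We first determine the ground rings over which it holds: they are those in which all odd primes are invertible (see Theorem \ref{thm:ring}). We allow several vertices, as the quiver examples require.
We then remove the quasi-Poisson hypothesis. For a class of prime algebras in characteristic zero, which includes every domain that is not algebraic over the ground field, a double bracket extends if and only if its triple bracket is a coboundary.
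Unless the algebra embeds in a matrix algebra over $\kk(X)$, the extension is unique up to gauge equivalence, and we classify all pre-Calabi-Yau structures.
For a free algebra $A$ of finite rank at least two, they correspond to the Lie brackets on $A/[A,A]$ induced by double brackets (see Theorem \ref{thm:prime}).

These results are sharp in three ways (see Theorem \ref{thm:sharp}).
In odd characteristic failure is the rule: on a noncommutative domain over an algebraically closed field, no double quasi-Poisson bracket with a nonzero parameter extends.
In characteristic zero there is a three-dimensional double quasi-Poisson algebra all of whose extensions have infinitely many nonzero multiplications.
Finally, the coboundary criterion is false for arbitrary algebras.

Several ingredients come from earlier work.
We reduce the Stasheff identities for a quasi-Poisson bracket to one functional equation, which is the addition formula for $\coth$.
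It is a form of the classical dynamical Yang-Baxter equation, and its solution is the function defining the $r$-matrix of A. Alekseev and E. Meinrenken (see \cite{AM}).
That $r$-matrix is used for exponentiation in \cite{AKSM}, Section 7, and in a noncommutative setting in \cite{Naef}. The parallel with \cite{AKSM} was already noted in \cite{FH}.
The obstruction theory we use is standard (see \cite{KTV}).
The closest precedent for Theorem \ref{thm:prime} is the purity theorem of Iyudu and Kontsevich \cite{IK}, proved with Gr\"obner bases, which already gives its parts (a) and (b) for noncommutative free algebras and path algebras.
Our vanishing theorem needs neither smoothness nor a presentation, and imitates the description of depth by regular sequences.
That a double bracket which extends induces a Poisson bracket on invariant functions is due to \cite{IKV}.

The article is organized as follows.
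Section \ref{sec:not} fixes the notation, Section \ref{sec:dqp} reviews double brackets, and Section \ref{sec:pcy} rewrites the Stasheff identities in a form almost free of signs.
The results are stated and proved in Section \ref{sec:main}.
We leave open whether Theorem \ref{thm:prime}(a) holds for all prime algebras, and whether its part (c) holds for group algebras of free groups.

\section{Notations and conventions}
\label{sec:not}

Throughout, $\kk$ is a commutative ring.
Algebras are associative, unitary, concentrated in degree zero and free as $\kk$-modules.
The dual $A^{\#}=\Hom(A,\kk)$ is a bimodule via $(a\cdot f\cdot b)(c)=f(bca)$.
The symbol $\cyc$ denotes a sum over three cyclic permutations.

Let $\mathcal B_n$ be the Bernoulli numbers, put $c_n=4^n\mathcal B_{2n}/(2n)!$, and set
\[
\varphi_\lambda(x)=\sqrt\lambda\coth(\sqrt\lambda\,x)-\frac1x=\sum_{n\ge1}c_n\lambda^nx^{2n-1}.
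\]
A power series $r=\sum r_{i,j}u^iv^j$ is \textbf{skew} if $r(u,v)=-r(v,u)$. For such a series we write
\begin{equation}\label{eq:YB}
dr=\cyc\frac{r(u,v)-r(u,w)}{v-w},\qquad \YB_\lambda(r)=\lambda+dr+\cyc r(u,v)r(v,w).
\end{equation}

\begin{fact}\label{fact:coth}
The series $r=\varphi_\lambda(u-v)$ satisfies $\YB_\lambda(r)=0$ over $\QQ[\lambda]$.
The primes dividing the denominator of $c_n$ are odd and at most $2n+1$.
If $p=2n+1$ is prime, then $pc_n$ is a unit of $\ZZ_{(p)}$.
\end{fact}
\begin{proof}
Put $\rho(u,v)=r(u,v)+1/(u-v)$. Since $r$ is skew and $\cyc (u-v)^{-1}(v-w)^{-1}=0$, we have $\YB_\lambda(r)=\lambda+\cyc\rho(u,v)\rho(v,w)$.
This is zero, because $\cyc\coth x\coth y=-1$ when $x+y+z=0$.
The equation $\varphi_\lambda'+2\varphi_\lambda/x+\varphi_\lambda^2=\lambda$ gives $(2n+1)c_n=\delta_{n,1}-\sum_{0<i<n}c_ic_{n-i}$, whence the second claim.
The third follows from the congruence $p\mathcal B_{p-1}\equiv-1 \pmod p$ of von Staudt and Clausen (see \cite{AIK}, Chapter 3).
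\end{proof}

\section{Double quasi-Poisson algebras}
\label{sec:dqp}

\subsection{Double brackets}

Following \cite{VdB}, a \textbf{$k$-bracket} on $A$ is a linear endomorphism $\lr{\dots}$ of $A^{\otimes k}$ that is a derivation in its last argument for the outer bimodule structure and satisfies $\sigma\circ\lr{\dots}\circ\sigma^{-1}=(-1)^{k+1}\lr{\dots}$. Here $\sigma$ moves the last tensor factor to the front.
A \textbf{double bracket} is a $2$-bracket. Its \textbf{associated triple bracket} is the $3$-bracket
\[
\lr{c,b,a}=\lr{c,\lr{b,a}}_L+\sigma\lr{b,\lr{a,c}}_L+\sigma^2\lr{a,\lr{c,b}}_L,
\]
where $\lr{c,x\otimes y}_L=\lr{c,x}\otimes y$.
Multiplying the tensor factors gives operations $\{a,b\}$ and $\{a,b,c\}$ with values in $A$.
By \cite{VdB}, \S2.4, the first one induces a skew-symmetric bracket on $A/[A,A]$, and
\begin{equation}\label{eq:loday}
\{a,\{b,c\}\}-\{\{a,b\},c\}-\{b,\{a,c\}\}=\{a,b,c\}-\{b,a,c\}.
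\end{equation}

\begin{definition}[\textit{cf.} \cite{VdB}, Def.~5.1.1, and \cite{FV}, \S5.2]
Let $I\subseteq A$ be a finite set of nonzero orthogonal idempotents with sum $1$.
A double bracket is \textbf{quasi-Poisson} with parameters $(\lambda_e)_{e\in I}$ in $\kk$ if it vanishes when an argument lies in $I$, and
\begin{equation}\label{eq:qp}
\begin{split}
\lr{c,b,a}=\sum_{e\in I}\lambda_e\big(&aec\otimes eb\otimes e-aec\otimes e\otimes be-ae\otimes ceb\otimes e+ae\otimes ce\otimes be\\
&+ec\otimes e\otimes bea-ec\otimes eb\otimes ea+e\otimes ceb\otimes ea-e\otimes ce\otimes bea\big).
\end{split}
\end{equation}
\end{definition}

The definition in \cite{FH} is the case $I=\{1\}$ and $\lambda_1=\tau/4$.

\begin{example}\label{ex:three}
Let $A_3=\kk[x,y]/(x,y)^2$, with $\lr{x,y}=x\otimes y+y\otimes x$ and $\lr{x,x}=\lr{y,y}=0$.
This bracket is quasi-Poisson for $I=\{1\}$ and $\lambda_1=1$.
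Indeed, for $a,b,c\in\{x,y\}$ the right member of \eqref{eq:qp} is $a\otimes c\otimes b-c\otimes b\otimes a$.
Both members vanish at $(c,b,a)=(x,x,x)$ and equal $y\otimes x\otimes x-x\otimes x\otimes y$ at $(x,x,y)$.
The other cases follow by cyclic symmetry and by exchanging $x$ and $y$.
\end{example}

\subsection{Polyvector fields on free algebras}
\label{ss:free}

Let $\kk$ be a field of characteristic zero and $A=\kk\langle x_1,\dots,x_g\rangle$. We will use the following results of \cite{VdB}, Sections 4, 6 and 7.
The tensor algebra $DA$ of the bimodule of double derivations is free on the $x_i$, of degree $0$, and the partial derivatives $\partial_i$, of degree $1$.
The double derivation $E(a)=a\otimes1-1\otimes a$ is, up to sign, $\sum_i[x_i,\partial_i]$.
There is a bijection $\mu$ from the degree $k$ part of $DA/[DA,DA]$ onto the space of $k$-brackets. It sends $\delta_1\cdots\delta_k$ to the signed cyclic symmetrization of
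\begin{equation}\label{eq:tilde}
(a_1,\dots,a_k)\mapsto\delta_k'(a_k)\delta_1''(a_1)\otimes\delta_1'(a_1)\delta_2''(a_2)\otimes\dots\otimes\delta_{k-1}'(a_{k-1})\delta_k''(a_k).
\end{equation}
Replacing $x_i$ and $\partial_i$ by generic even and odd $N\times N$ matrices, each $T\in DA$ gives a polyvector field $\tr T$ on $M_N^g$. The entries of $E$ become the vector fields of the conjugation action.
If $\mu(T)$ is a double bracket with associated triple bracket $\mu(T')$, then, up to nonzero constants, $(\tr T)(d\tr a,d\tr b)=\tr\{a,b\}$ and $\tr T'$ is the Jacobiator of $\tr T$.

\section{Pre-Calabi-Yau structures and the higher Hochschild complex}
\label{sec:pcy}

\subsection{Pre-Calabi-Yau structures}

Let $\partial A=A\oplus A^{\#}[-1]$. We omit suspensions, so that $|a|=0$ and $|f|=1$ for $a\in A$ and $f\in A^{\#}$.
Let $\gamma$ be the bilinear form with $\gamma(f,a)=\gamma(a,f)=f(a)$ for which both summands are isotropic.

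\begin{definition}[\textit{cf.} \cite{FH}, Def.~4.4]
A \textbf{pre-Calabi-Yau structure} on the algebra $A$ is a family of maps $m_n:\partial A^{\otimes n}\to\partial A$ of degree $2-n$, where $m_1=0$ and $m_2$ is the product of the square-zero extension, such that:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\gamma(m_n(x_1,\dots,x_n),x_0)=(-1)^{n+|x_0|(|x_1|+\dots+|x_n|)}\gamma(m_n(x_0,\dots,x_{n-1}),x_n)$;
\item\label{P2} for fixed $a,b\in A$, the form $\gamma(m_n(a,f_1,\dots,f_i,b,f_{i+1},\dots,f_{n-2}),f_{n-1})$ is the evaluation of $f_1\otimes\dots\otimes f_{n-1}$ at an element of $A^{\otimes(n-1)}$;
\item the Stasheff identities $\SI(N)$ hold: $\sum_{r+s+t=N}(-1)^{r+st}m_{r+1+t}\circ(\mathrm{id}^{\otimes r}\otimes m_s\otimes\mathrm{id}^{\otimes t})=0$.
\end{enumerate}
It is \textbf{strictly unitary} if, for $n\ge3$, $m_n$ vanishes whenever an argument is $1$.
\end{definition}

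\subsection{The higher Hochschild complex}

We recall a complex from \cite{IK,KTV}.
For $i\in\ZZ/k$, let $\mathsf L_i(a)$ and $\mathsf R_i(a)$ be left and right multiplication by $a$ on the $i$-th factor of $A^{\otimes k}$.
The pairs $(\mathsf L_i,\mathsf R_{i+1})$ are $k$ commuting bimodule structures, and we set $D_i(a)=\mathsf L_i(a)-\mathsf R_{i+1}(a)$.
Define
\[
\CC_k^n=\bigoplus_{n_1+\dots+n_k=n}\Hom(A^{\otimes n_1}\otimes\dots\otimes A^{\otimes n_k},A^{\otimes k}),\qquad d=\sum_{i=1}^k(-1)^{n_1+\dots+n_{i-1}}d_i,
\]
where $d_i$ is the Hochschild differential for the $i$-th bimodule structure. It acts on the $i$-th group of arguments, called the $i$-th \textbf{sector}.
The \textbf{normalized} cochains, which vanish when an argument is $1$, form a quasi-isomorphic subcomplex, as one sees sector by sector.

We regard a cochain as a form on words whose letters are \textbf{inputs} $a\in A$ and \textbf{functionals} $f\in A^{\#}$:
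\[
\Phi(f_1\bar a_1\cdots f_k\bar a_k)=(f_1\otimes\dots\otimes f_k)\big(\Phi(\bar a_1,\dots,\bar a_k)\big).
\]
Products inside a word are put in parentheses. We declare the inputs odd and the functionals even.
Rotating the $k$ blocks $f_i\bar a_i$, with the Koszul sign, gives an automorphism $\sigma$ of $\CC_k$ with $\sigma^k=1$.
Let $\LL_k\subseteq\CC_k$ be the subcomplex of invariants and $\LL^n=\prod_{k\ge1}\LL_k^n$.
An invariant cochain extends uniquely to a form on all words that is invariant under rotation, with the Koszul sign.
The letters $U,G,F$ will denote words of functionals, and $|U|$ the length of $U$. In $a\cdot U$ and $U\cdot a$, the element $a$ acts on the first and on the last letter, respectively.
Thus $\Phi\in\LL^2$ satisfies $\Phi(aUbG)=-\Phi(bGaU)$.

For $n\geq 1$, an element $\Phi\in\LL^n$ defines operations $\widehat\Phi$ of degree $n-1$ on $A[1]\oplus A^{\#}$, by $f(\widehat\Phi(w))=\Phi(wf)$ if the value lies in $A$, and $\widehat\Phi(w)(a)=-\Phi(wa)$ if it lies in $A^{\#}$.
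These cyclic operations are closed under the Gerstenhaber bracket. This gives the \textbf{necklace bracket} $\LL_k^n\otimes\LL_l^{n'}\to\LL_{k+l-1}^{n+n'-1}$ of \cite{IK,KTV}, whose construction involves no division.
If $\pi_1\in\LL_1^2$ is given by $\pi_1(abf)=-f(ab)$, then $[\pi_1,-]=\pm d$, with a sign depending only on the degree.

\subsection{The Maurer-Cartan equation}

For $\Phi,\Psi\in\LL^2$, define $\Psi\circ\Phi\in\LL^3$ by
\begin{equation}\label{eq:circ}
(\Psi\circ\Phi)(aUbGcF)=\cyc\ \sum_{G=G'G'',\ F=F'F''}\Psi\big(\widehat\Phi(F''aUbG')\,G''cF'\big),
\end{equation}
where the outer sum permutes the pairs $(a,U)$, $(b,G)$, $(c,F)$. Substituting $\pi_1$, we get $\pi_1\circ\Phi+\Phi\circ\pi_1=d\Phi$, since both members are given by
\begin{equation}\label{eq:d}
\cyc\Big(\Phi\big(aUb(G\cdot c)F\big)-\Phi\big(aUbG(c\cdot F)\big)-\delta_{|U|,0}\,\Phi\big((ab)GcF\big)\Big).
\end{equation}
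Here the terms in which $c$ acts on an empty word are omitted.

\begin{lemma}\label{lem:dict}
The formula
\begin{equation}\label{eq:dict}
\pi_{n-1}(x_1\cdots x_{n+1})=(-1)^{\sum_{i=1}^{n+1}(n-i)|x_i|}\gamma\big(m_n(x_1,\dots,x_n),x_{n+1}\big)
\end{equation}
identifies the maps $m_n$ satisfying \ref{P1} and \ref{P2} with the elements of $\LL^2_{n-1}$, and $m_2$ with $\pi_1$.
For $\pi=\sum_{k\geq 1}\pi_k$ and $k\ge2$, the identity $\SI(k+2)$ is equivalent to the vanishing of the $k$-th component of $\pi\circ\pi$, that is, to
\begin{equation}\tag{$\MC(k)$}
d\pi_k+\sum_{i=2}^{k-1}\pi_i\circ\pi_{k+1-i}=0.
\end{equation}
Moreover, $[\Phi,\Psi]=\Phi\circ\Psi+\Psi\circ\Phi$ for $\Phi,\Psi\in\LL^2$.
\end{lemma}
\begin{proof}
By degree, \eqref{eq:dict} vanishes unless exactly two letters are inputs.
Then \ref{P1} becomes $\pi(x_1\cdots x_nx_0)=(-1)^{1+|x_0|}\pi(x_0\cdots x_n)$, which is invariance under rotation, and \ref{P2} says that the form comes from a cochain.

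Let $s$ be the suspension. We have $\widehat\pi_{n-1}\circ s^{\otimes n}=-s\circ m_n$, so the Stasheff identities say that the Gerstenhaber square of $\widehat\pi$ is zero.
After pairing with one more letter they are cyclically invariant (see \cite{FH}, Lemma 4.2, whose proof works over any ring) and involve three inputs.
It is therefore enough to apply the square to $FaUbG$ and evaluate at $c\in A$. Up to an overall sign, there are three kinds of terms.
\begin{itemize}
\item If the inner operation contains $a$ and $b$, we get the displayed term of \eqref{eq:circ}.
\item If it is $g=\widehat\pi(F''aU')$, put $z=\widehat\pi(U''bGcF')$. We get $\pi(F'gU''bGc)=g(z)=\pi(zF''aU')$.
\item If it is $g=\widehat\pi(U''bG')$, it passes the odd letter $a$. With $z=\widehat\pi(G''cFaU')$, we get $-\pi(FaU'gG''c)=g(z)=\pi(zU''bG')$.
\end{itemize}
These add up to $(\pi\circ\pi)(aUbGcF)$. The last claim follows by polarization.
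\end{proof}

The pronilpotent Lie algebra $\prod_{k\ge2}\LL_k^1$ acts on $\LL^2$. In characteristic zero, two structures are \textbf{gauge equivalent} if they are related by the exponential of this action.
For $\eta\in\LL_k^1$, the map $\exp(\ad\eta)$ fixes $\pi_i$ for $i<k$ and adds $\pm d\eta$ to $\pi_k$.

We identify a $k$-bracket with the cochain $a_kf_k\cdots a_1f_1\mapsto(f_1\otimes\dots\otimes f_k)\lr{a_1,\dots,a_k}$.
Then $k$-brackets are exactly the cocycles in $\LL_k^k$ having one input in each sector.
If $P$ is a double bracket, the displayed term of $(P\circ P)(afbgch)$ is $(h\otimes g\otimes f)\lr{c,\lr{b,a}}_L$, so $P\circ P$ is the associated triple bracket.
We say that $P$ \textbf{extends} if there is a pre-Calabi-Yau structure with $\pi_2=P$.
By \eqref{eq:dict}, the corresponding $m_3$ is the one used in \cite{IKV,FH}.

\section{Main results: extending a double bracket}
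\label{sec:main}

\subsection{The structure attached to a quasi-Poisson bracket}

Let $K$ be the acyclic complex with basis $t$, of degree $0$, and $E=dt$. For $k\ge2$, let $\sigma$ act on $K^{\otimes k}$ by rotation, with the Koszul sign.
Given $e\in I$, define $\iota_e:K^{\otimes k}\to\CC_k$ as follows. A monomial having $E$ in the set of positions $S$ goes to the cochain with one input $a_i$ in each sector $i\in S$, no other inputs, and value
\[
\prod_{i\in S}D_i(a_i)\,e^{\otimes k}.
\]
The operators $D_i$ in different sectors commute, and $a\mapsto D_i(a)m$ is the Hochschild coboundary of $m$. Hence $\iota_e$ commutes with $d$ and $\sigma$.

We encode an invariant element of degree $2$ of $\prod_kK^{\otimes k}$ by the skew series $r$ such that $r_{i,j}$ is the coefficient of $Et^iEt^j$.
Likewise, an invariant element of degree $3$ is a cyclically symmetric series in $u,v,w$, with $u^iv^jw^l$ corresponding to $Et^iEt^jEt^l$.
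The coefficient of the latter monomial in the differential of $r$ is $r_{i,j+l+1}+r_{j,l+i+1}+r_{l,i+j+1}$, so this differential is the series $dr$ of \eqref{eq:YB}.

Suppose that an input $a$ stands between functionals $f$ and $g$ in a word, read cyclically. If $\Theta$ is multilinear in the functionals, let $\nabla_a\Theta$ be $\Theta$ with $f$ replaced by $f\cdot a$, minus $\Theta$ with $g$ replaced by $a\cdot g$. This is just the operator $D_i(a)$ written in terms of functionals.
Put $\eps_e(f_1\cdots f_k)=f_1(e)\cdots f_k(e)$. Then
\begin{equation}\label{eq:iota}
\iota_e(r)(aUbG)=r_{|U|-1,|G|-1}\nabla_a\nabla_b\,\eps_e(UG),
\end{equation}
which is zero if $U$ or $G$ is empty.
Expanding $\nabla_a\nabla_b\nabla_c\,\eps_e(fgh)$ for the word $afbgch$ gives the eight terms of \eqref{eq:qp}, paired with $h\otimes g\otimes f$. Hence \eqref{eq:qp} reads
\begin{equation}\label{eq:qp2}
P\circ P=\sum_{e\in I}\lambda_e\,\iota_e(E^{\otimes3}).
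\end{equation}

If all odd primes are invertible in $\kk$, Fact \ref{fact:coth} allows us to define
\begin{equation}\label{eq:pi}
\pi=\pi_1+P+\sum_{e\in I}\iota_e\big(\varphi_{\lambda_e}(u-v)\big).
\end{equation}
By \eqref{eq:dict}, this means that $m_n=0$ for odd $n\ge5$ and that, for $n=2q+2=i+j+1$ with $i,j\ge1$,
\[
\gamma\big(m_n(a,f_1,\dots,f_i,b,g_1,\dots,g_{j-1}),g_j\big)=(-1)^{q+1}\binom{2q-1}{i-1}c_q\sum_{e\in I}\lambda_e^q\,\nabla_a\nabla_b\,\eps_e(f_1\cdots f_ig_1\cdots g_j).
\]
For $I=\{1\}$ and $\lambda_1=\tau/4$, these are the multiplications of \cite{FH}.

\subsection{The statement of the main results}

\begin{theorem}\label{thm:ring}
The following conditions on a commutative ring $\kk$ are equivalent:
\begin{enumerate}[label=(\roman*)]
\item every odd prime is invertible in $\kk$;
\item every double quasi-Poisson bracket on a $\kk$-algebra extends to a pre-Calabi-Yau structure.
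\end{enumerate}
If they hold, \eqref{eq:pi} is a strictly unitary extension.
\end{theorem}

Let $\kk$ be a field. We call $z\in A$ \textbf{flat} if $q(z)$ is neither a left nor a right zero divisor for any nonzero $q\in\kk[X]$.
We say that $A$ is \textbf{admissible} if it is prime and has a flat element. It is \textbf{large} if it does not embed in $M_n(\kk(X))$ for any $n$.

A domain with a transcendental element is admissible. If $\kk$ is algebraically closed, this covers every domain other than $\kk$, and by Tsen's theorem every noncommutative domain is large.
The path algebra of a strongly connected finite quiver with at least one arrow is admissible: take for $z$ a sum of nontrivial cycles, one at each vertex.
An algebra with a noncommutative free subalgebra is large.
In particular, group algebras of nonabelian free groups are admissible and large, and so are path algebras of doubles of connected finite quivers with at least two arrows.

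\begin{theorem}\label{thm:prime}
Let $A$ be an admissible algebra over a field of characteristic zero.
\begin{enumerate}[label=(\alph*)]
\item A double bracket on $A$ extends if and only if its associated triple bracket is a coboundary in $\LL_3$. The extension can then be chosen strictly unitary.
\item If $A$ is large, the map $\pi\mapsto[\pi_2]$ is a bijection from the gauge equivalence classes of pre-Calabi-Yau structures on $A$ onto $\{\alpha\in H^2(\LL_2):[\alpha,\alpha]=0\}$. In particular, extensions are unique up to gauge equivalence.
\item If $A=\kk\langle x_1,\dots,x_g\rangle$ with $g\ge2$, a double bracket extends if and only if it induces a Lie bracket on $A/[A,A]$. The gauge equivalence classes of pre-Calabi-Yau structures on $A$ are in bijection with the Lie brackets obtained in this way.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $\kk$ be a field.
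\begin{enumerate}[label=(\alph*)]
\item Suppose that $\kk$ has odd characteristic $p$. Let $P$ be either a double quasi-Poisson bracket with some $\lambda_e\ne0$ on a large admissible algebra, or the bracket of Example \ref{ex:three}. Then $P$ does not extend. More precisely, $\SI(N)$ can be satisfied for all $N\le p+1$, but not for all $N\le p+2$.
\item If $\kk$ has characteristic zero, every extension of the bracket of Example \ref{ex:three}, strictly unitary or not, has infinitely many nonzero multiplications.
\item There is a double bracket on a seven-dimensional algebra that does not extend, although its associated triple bracket is a coboundary in $\LL_3$.
\end{enumerate}
\end{theorem}

\subsection{The proof of the main results}

\subsubsection{The Stasheff identities and the function $\coth$}

Let $P$ be a double quasi-Poisson bracket.
We say that $\Psi\in\LL^2$ is \textbf{Leibniz} if it vanishes when its two inputs are cyclically adjacent or one of them lies in $I$, and
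\[
\Psi\big((xy)GcF\big)=\Psi\big(yGc(F\cdot x)\big)+\Psi\big(x(y\cdot G)cF\big)
\]
for nonempty $F$ and $G$. Both $P$ and $\iota_e(r)$ are Leibniz.
If $\Phi$ and $\Psi$ are Leibniz, every term of \eqref{eq:circ} is zero when one of $U,G,F$ is empty.
We thus fix a word $aUbGcF$ with $|U|=i+1$, $|G|=j+1$ and $|F|=l+1$, where $i,j,l\geq 0$.

\begin{lemma}\label{lem:ins}
Let $\Psi$ be Leibniz and $\Phi=\iota_e(r)$, with $r$ skew. Then $(\Psi\circ\Phi)(aUbGcF)=\cyc(X+Y)$, where
\begin{align*}
X(\Psi,\Phi)&=\nabla_b\sum_{G=G'G''}r_{i,|G'|}\,\eps_e(UG')\,\Psi\big((ae)G''cF\big),\\
Y(\Psi,\Phi)&=-\nabla_a\sum_{F=F'F''}r_{i,|F''|}\,\eps_e(F''U)\,\Psi\big((eb)GcF'\big).
\end{align*}
\end{lemma}
\begin{proof}
We only need $\widehat\Phi(F''aUbG')$ modulo $\kk e$. Applying \eqref{eq:iota} to $aUbG'fF''$, we find that it is $r_{i,|G'|+|F''|}$ times
\[
\begin{cases}
0&\text{if }G'\ne\emptyset,\ F''\ne\emptyset,\\
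\big(\nabla_b\eps_e(UG')\big)\,ae&\text{if }G'\ne\emptyset,\ F''=\emptyset,\\
-\big(\nabla_a\eps_e(F''U)\big)\,eb&\text{if }G'=\emptyset,\ F''\ne\emptyset,\\
\eps_e(U\cdot b)\,ae+\eps_e(a\cdot U)\,eb-\eps_e(U)\,aeb&\text{if }G'=F''=\emptyset.
\end{cases}
\]
The second and third cases give the terms of $X$ with $G'\ne\emptyset$ and those of $Y$ with $F''\ne\emptyset$.
A derivation $\psi$ with $\psi(e)=0$ satisfies $\psi(aeb)=a\psi(eb)+\psi(ae)b$. Hence
\[
\Psi\big((aeb)GcF\big)=\Psi\big((eb)Gc(F\cdot a)\big)+\Psi\big((ae)(b\cdot G)cF\big),
\]
and the fourth case gives the two remaining terms.
\end{proof}

Inside the cyclic sum, $Y$ may be replaced by either of its rotations. Since $r$ is skew, they are
\begin{align*}
Y'(\Psi,\Phi)&=\nabla_b\sum_{U=U'U''}r_{|U''|,j}\,\eps_e(U''G)\,\Psi\big((ec)FaU'\big),\\
Y''(\Psi,\Phi)&=\nabla_c\sum_{G=G'G''}r_{|G''|,l}\,\eps_e(G''F)\,\Psi\big((ea)UbG'\big).
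\end{align*}

\begin{proposition}\label{prop:YB}
For any skew series $(r_e)_{e\in I}$, the element $\pi=\pi_1+P+\sum_e\iota_e(r_e)$ satisfies
\[
\pi\circ\pi=\sum_{e\in I}\iota_e\big(\YB_{\lambda_e}(r_e)\big).
\]
\end{proposition}
\begin{proof}
Let $\Phi=\iota_e(r)$. We first show that $[P,\Phi]=0$.
The terms $X(P,\Phi)$ and $Y'(P,\Phi)$ vanish unless $F$ is a single letter $h$. In that case put $z=\widehat P(cha)$.
The Leibniz rule gives $P((ae)gch)=-g(ze)$ and $P((ec)haf)=f(ez)$, so
\[
X(P,\Phi)+Y'(P,\Phi)=-r_{i,j}\nabla_b\Big(\eps_e\big(U(G\cdot z)\big)-\eps_e\big((z\cdot U)G\big)\Big)=-\Phi(zUbG).
\]
The cyclic sum of the last expression is $-(\Phi\circ P)(aUbGcF)$, as required.

Next let $\Phi'=\iota_{e'}(r')$. By \eqref{eq:iota}, summing over the decompositions $G=G_1gG_2$ with $g$ a letter,
\begin{align*}
X(\Phi',\Phi)&=\nabla_b\nabla_c\sum r_{i,|G_1|}r'_{|G_2|,l}\,\eps_e(UG_1)\Big(g(e')\,\eps_{e'}\big(G_2(F\cdot ae)\big)-g(e'ae)\,\eps_{e'}(G_2F)\Big),\\
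Y''(\Phi,\Phi')&=\nabla_b\nabla_c\sum r_{i,|G_1|}r'_{|G_2|,l}\Big(\eps_e(UG_1)\,g(e'ae)-\eps_e\big((e'a\cdot U)G_1\big)\,g(e)\Big)\eps_{e'}(G_2F).
\end{align*}
When we add these, the terms containing $g(e'ae)$ cancel.
In the other terms a functional is evaluated at $aee'$ or at $ee'a$, so they vanish if $e\ne e'$. If $e=e'$, they add up to
\[
\sum_{j'+j''=j}r_{i,j'}r'_{j'',l}\,\nabla_a\nabla_b\nabla_c\,\eps_e(UGF).
\]
Consequently $R=\sum_e\iota_e(r_e)$ satisfies $R\circ R=\sum_e\iota_e\big(\cyc r_e(u,v)r_e(v,w)\big)$.
Finally, $\pi_1\circ\pi_1=0$ by associativity, $dP=0$ and $dR=\sum_e\iota_e(dr_e)$. Adding \eqref{eq:qp2} gives the result.
\end{proof}

By Fact \ref{fact:coth} and Proposition \ref{prop:YB}, the element \eqref{eq:pi} is a pre-Calabi-Yau structure. It is strictly unitary because $P$ is normalized and $D_i(1)=0$.
This proves Theorem \ref{thm:ring}, except for the implication (ii)$\Rightarrow$(i), which is proved in \S\ref{sss:odd}.

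\subsubsection{A vanishing theorem}

From now on $\kk$ is a field, unless otherwise stated.

\begin{proposition}\label{prop:van}
Let $A$ be admissible and $k\ge2$. Then $H^j(\CC_k)=0$ for $j<k-1$.
If $A$ is large, $H^{k-1}(\CC_k)=0$ as well.
If $\kk$ has characteristic zero, $\sigma$ acts on $H^{k-1}(\CC_k)$ as $(-1)^{k-1}$.
\end{proposition}
\begin{proof}
Let $z$ be flat, so that $A$ is flat as a left and as a right $\kk[z]$-module. Put $M=A^{\otimes k}$ and $D_i=D_i(z)$.

\emph{Step 1: comparison with a Koszul complex.}
For a bimodule $N$, evaluation at $z$ gives a surjection from the Hochschild complex of $N$ onto the complex $[z,-]:N\to N$, placed in degrees $0$ and $1$.
Its kernel is zero in degree $0$, and has the form $\Hom(V_n,N)$ in degree $n\ge1$, for vector spaces $V_n$.
Given disjoint $S,T\subseteq\ZZ/k$, let $\CC_{S,T}$ be the total complex obtained from $M$ by taking the Hochschild complex in the sectors of $S$ and the two-term complex in those of $T$. We claim that
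\begin{equation}\label{eq:depth}
H^j(\CC_{S,T})=0\quad\text{if } j<|S\cup T|<k.
\end{equation}

If $S=\emptyset$, we have the Koszul complex of $(D_i)_{i\in T}$, and after a rotation we may assume that $k\notin T$.
For $i\in T$, the quotient of $M$ by the images of the $D_{i'}$ with $i'\in T$ and $i'<i$ is $N\otimes A^{\otimes(k-i)}$, where $N$ is a quotient of $A^{\otimes i}$.
The kernel of $D_i$ on it is $\operatorname{Tor}_1^{\kk[z]}(A,N)\otimes A^{\otimes(k-i-1)}=0$. So the sequence is regular, and \eqref{eq:depth} holds.

If $i\in S$, the kernel of $\CC_{S,T}\to\CC_{S\setminus i,T\cup i}$ is the total complex of a first quadrant double complex with columns $\Hom(V_n,\CC_{S\setminus i,T})$, $n\ge1$.
By induction on $|S|$, it has no cohomology below degree $|S\cup T|$, and \eqref{eq:depth} follows.
This bound on the kernel also holds when $|S\cup T|=k$. Changing one sector at a time, we conclude that $H^j(\CC_k)$ embeds $\sigma$-equivariantly in the cohomology of the Koszul complex of $D_1,\dots,D_k$ for all $j<k$.

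Let $M_i=M/\sum_{i'\ne i}D_{i'}M$. As $D_1,\dots,D_{k-1}$ is regular, the Koszul cohomology is zero for $j<k-1$, and it is the kernel of $D_k$ on $M_k$ for $j=k-1$. This proves the first assertion.

Given a cocycle in $\CC_k^{k-1}$, let $y_i\in M$ be $(-1)^{i-1}$ times its value when sector $i$ is empty and every other sector contains $z$. We have shown that its class is determined by the image $\bar y$ of $y_k$ in $M_k$.
Evaluating the cocycle condition with one input in each sector, we get
\begin{equation}\label{eq:cent}
\sum_iD_iy_i=0,\qquad D_i(a)y_i=0\text{ in }M_i\text{ for all }a\in A.
\end{equation}

\emph{Step 2: large algebras.}
Reversing the order of the factors, $M_k=A\otimes_{\kk[z]}N$ with $N=A\otimes_{\kk[z]}\dots\otimes_{\kk[z]}A$, and \eqref{eq:cent} says that $a\bar y=\bar ya$ for all $a\in A$.
Being a tensor product of two flat modules, $M_k$ is torsion-free for the middle action of $\kk[z]$. It therefore embeds in $B\otimes_{\kk(z)}N'$, where $B=A\otimes_{\kk[z]}\kk(z)$ and $N'=\kk(z)\otimes_{\kk[z]}N$.
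Suppose that $\bar y\ne0$, and write $\bar y=\sum b_s\otimes n_s$ with the $n_s$ linearly independent over $\kk(z)$.
The equality $\sum ab_s\otimes n_s=\sum b_s\otimes n_sa$ shows that the nonzero finite-dimensional space $W=\sum b_s\kk(z)$ is a left $A$-submodule of $B$.
The left ideal $W\cap A$ is nonzero, hence faithful, since $A$ is prime. Thus $A$ embeds in $\End_{\kk(z)}(W)$, and it is not large.

\emph{Step 3: the action of $\sigma$.}
We may assume that $A$ is not large, so it satisfies a polynomial identity.
By Posner's theorem (see \cite{MR}, Thm.~13.6.5), it embeds in a finite-dimensional algebra over the fraction field of its centre.
As $z$ is transcendental over $\kk$, the centre contains a transcendental element. This element is flat, because nonzero central elements of a prime ring are not zero divisors. We may therefore take $z$ central.

Now $\sum D_i=0$, so all the $M_i$ coincide. Moreover $\sum_{i<k}D_i(y_i-y_k)=0$, so by regularity all the $y_i$ have the same image $\bar y$.
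The automorphism $\sigma$ replaces $y_i$ by $(-1)^{k-1}$ times the cyclic rotation of $y_{i-1}$. It remains to show that $\bar y$ is invariant under rotation.

By \eqref{eq:cent}, $\bar y$ is an element of the $k$-th tensor power of $B$ over $\kk(z)$ that is killed by every $D_i(a)$.
If $\bar y\ne0$, Step 2 gives a nonzero finite-dimensional left ideal of the prime $\kk(z)$-algebra $B$. Hence $B$ is finite-dimensional and simple.
Since the characteristic is zero, $B$ becomes a product of matrix algebras over an algebraic closure of $\kk(z)$.
The central idempotents force $\bar y$ to be a sum of elements of $\End(V)^{\otimes k}$, one for each factor $\End(V)$.
Write $\End(V)^{\otimes k}=\bigotimes_i(V_i\otimes V_{i+1}^*)$, where $V_i\otimes V_i^*$ is the $i$-th copy of $\End(V)$. The $i$-th bimodule structure acts only on $V_i\otimes V_{i+1}^*$, whose central elements are the multiples of the identity.
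So each summand of $\bar y$ is a multiple of the tensor product of these $k$ identities, which is invariant under rotation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}(a) and (b)]
In characteristic zero, $H^j(\LL_k)=H^j(\CC_k)^\sigma$.
By Proposition \ref{prop:van}, $H^3(\LL_k)=0$ for all $k\ge4$. For $k=4$ this is because $\sigma$ acts as $-1$.

Let $\pi_2\in\LL_2^2$ be a cocycle. The equation $\MC(3)$ is solvable if and only if $\pi_2\circ\pi_2$ is a coboundary.
Suppose that $k\ge4$ and that $\pi'=\pi_1+\dots+\pi_{k-1}$ satisfies $\MC(i)$ for $i<k$.
The $k$-th component of the Jacobi identity $[\pi',[\pi',\pi']]=0$ says that $\sum_{i=2}^{k-1}\pi_i\circ\pi_{k+1-i}$ is a cocycle. It is then a coboundary, and $\MC(k)$ can be solved.
Normalized cochains are closed under $\circ$ and compute the same cohomology. So, if $\pi_2$ is a double bracket, all the $\pi_k$ with $k\geq 3$ can be chosen normalized. This proves (a) and the surjectivity in (b).

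If $A$ is large, $H^2(\LL_k)=0$ for $k\ge3$. Two structures with cohomologous second components agree up to order $2$ after a gauge transformation.
If they agree below order $k\ge3$, their $k$-th components differ by a cocycle. This cocycle is $d\eta$ for some $\eta\in\LL_k^1$, and $\exp(\pm\ad\eta)$ removes it.
The composite of these transformations converges, which proves the injectivity.
\end{proof}

\subsubsection{Free algebras}

We use the notation of \S\ref{ss:free}, with $g\ge2$. The next result is a division lemma of the type proved by de Rham and Saito (\textit{cf.} \cite{Sai}).

\begin{lemma}\label{lem:div}
Let $T\in DA$ have degree $k\in\{2,3\}$. Suppose that, for all $N$, $\tr T$ vanishes on every $k$-tuple of differentials $d\tr a$, with $a\in A$. Then $\mu(T)$ is a coboundary in $\LL_k$.
\end{lemma}
\begin{proof}
We first show that $T\equiv EQ$ modulo graded commutators, for some $Q\in DA$. For this we may assume that $\kk$ is algebraically closed.
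Take $N\ge5$ larger than the length of every word in $T$, and let $\mathcal U\subseteq M_N^g$ be the open set of simple representations.
The tuples with an invariant subspace of dimension $n$ have codimension at least $(g-1)n(N-n)$, so the complement of $\mathcal U$ has codimension at least $4$.
Hence regular functions on $\mathcal U$ are polynomials, and $H^1(\mathcal U,\mathcal O)=H^2(\mathcal U,\mathcal O)=0$.

The set $\mathcal U$ is a principal $\mathrm{PGL}_N$-bundle over an open subset of the affine quotient (see \cite{Art}), and the invariant functions are generated by traces (see \cite{Pro}).
So $\mathfrak g=\mathfrak{sl}_N$ defines a trivial subbundle of the tangent bundle $\mathcal T$ of $\mathcal U$, and the differentials of traces span its annihilator. Consider the exact Koszul sequence
\[
0\to S^k\mathfrak g\otimes\mathcal O\to\dots\to\mathfrak g\otimes\Lambda^{k-1}\mathcal T\to\Lambda^k\mathcal T\to\Lambda^k(\mathcal T/\mathfrak g)\to0.
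\]
By hypothesis, $\tr T$ maps to zero in the last bundle. All the others are trivial, so the vanishing of $H^1$ and $H^2$ allows us to lift $\tr T$ to a global section of $\mathfrak g\otimes\Lambda^{k-1}\mathcal T$.
In other words, $\tr T=\tr(E\widetilde Q)$ for a matrix $\widetilde Q$ of polynomial $(k-1)$-vector fields.

Since $\mathrm{GL}_N$ is reductive, we may take $\widetilde Q$ equivariant, and we may treat each word length separately.
The fundamental theorems of \cite{Pro} apply to even and odd matrices by polarization.
By the first one, $\widetilde Q=Q+Q'$, where $Q\in DA$ and $Q'$ is a sum of words multiplied by one or more traces of nonempty words.
Thus $\tr(T-EQ)$ is a combination of products of at least two traces.
By the second one, in total length at most $N$ the only relations among traces of nonempty words are graded cyclicity and graded commutativity. Therefore $T-EQ\in[DA,DA]$.

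Finally, if $\delta_1=E$, the cochain \eqref{eq:tilde} is, up to sign, the coboundary of the cochain obtained by deleting the input $a_1$ and replacing $E(a_1)$ by $1\otimes1$. Indeed, the latter is a derivation in each remaining input. Symmetrizing, we see that $\mu(EQ)$ is a coboundary in $\LL_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}(c)]
If a $k$-bracket is a coboundary, its values as a cochain lie in the span of the images of the $D_i(a)$. This span is killed by the map $a_1\otimes\dots\otimes a_k\mapsto a_k\cdots a_1\in A/[A,A]$.
So cohomologous double brackets induce the same bracket on $A/[A,A]$, and by \eqref{eq:loday} the bracket induced by $P$ is Lie if $P\circ P$ is a coboundary.
Lemma \ref{lem:div} and \S\ref{ss:free} give the converse of both statements. The first claim now follows from (a).

The second follows from (b) once we know that each class in $H^2(\LL_2)$ contains a double bracket.
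The component of multidegree $(2,0)$ of a cocycle $\pi_2$ is a Hochschild $2$-cocycle. As $A$ is free, it equals $d_1\theta$ for some $\theta$ of multidegree $(1,0)$.
Then $\pi_2-d(\theta+\sigma\theta)$ is concentrated in multidegree $(1,1)$, so it is a double bracket.
\end{proof}

\subsubsection{The obstruction in odd characteristic}
\label{sss:odd}

We grade $A_3$ by giving $x$ and $y$ weight $1$, and we give a large admissible algebra the trivial grading.
The \textbf{weight} of a homogeneous cochain is that of its output minus that of its inputs. It is preserved by $d$ and additive under $\circ$.

\begin{fact}\label{fact:wt}
For the algebras in Theorem \ref{thm:sharp}(a), $H^j(\CC_k)$ has no component of weight $\le0$ if $j\le2<k$.
\end{fact}
\begin{proof}
For a large admissible algebra this is Proposition \ref{prop:van}.
For $A_3$ we use a leading term argument, in the spirit of \cite{IK}. Write $x_1=x$, $x_2=y$, and let $\xi_1,\xi_2$ be the dual letters.
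The normalized complex has a basis of words $y_1w_1\cdots y_kw_k$, where $y_i\in\{1,x_1,x_2\}$ is the $i$-th output and $w_i$ is a word in $\xi_1,\xi_2$.
The differential is a signed sum over all ways of replacing an output $1$ by $x_\alpha\xi_\alpha$ or by $\xi_\alpha x_\alpha$, the word being read cyclically.

Put $\alpha(1)=2$, and $\alpha(i)=1$ for $i\ge2$. We filter the complex by an additive height.
A letter $\xi_1$ in $w_i$ has height $i$, and a letter $\xi_2$ in $w_i$ has height $-i$.
The output $y_i$ has height $0$ if it is $1$, the opposite of the height of $\xi_{\alpha(i)}$ in $w_i$ if it is $x_{\alpha(i)}$, and $-k-1$ otherwise.
Replacing $y_i=1$ by $x_{\alpha(i)}\xi_{\alpha(i)}$ preserves the height, and every other replacement lowers it.

The associated graded complex is thus a tensor product of $k$ complexes, with differentials $1w\mapsto x_{\alpha(i)}\xi_{\alpha(i)}w$. Its cohomology is spanned by words having no output $1$, and in degree $j$ these have weight $k-j>0$.
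The filtration is finite in each degree, so the claim follows.
\end{proof}

Let $\kk$ have odd characteristic $p=2n+1$. By Fact \ref{fact:coth}, the polynomial
\[
r_\lambda=\sum_{1\le i<n}c_i\lambda^i(u-v)^{2i-1}
\]
is defined over $\ZZ_{(p)}[\lambda]$, and $\YB_\lambda(r_\lambda)$ has no terms of degree less than $p-3$.
Over $\QQ[\lambda]$, its part of degree $p-3$ is $o_\lambda=-c_n\lambda^n\,d\big((u-v)^{p-2}\big)$.
For $\lambda\in\kk$ we thus obtain an invariant $3$-cocycle $o_\lambda$ of $K^{\otimes p}$.

\begin{lemma}\label{lem:obs}
Under the hypotheses of Theorem \ref{thm:sharp}(a), $\sum_e\iota_e(o_{\lambda_e})$ is not a coboundary in $\LL_p$.
\end{lemma}
\begin{proof}
If $\rho$ is skew and homogeneous of degree $p-2$, the three terms of $d\rho$ in \eqref{eq:YB} take at $(0,1,1)$ the values $(p-2)\rho(0,1)$, $\rho(0,1)$ and $\rho(0,1)$. Hence $(d\rho)(0,1,1)=p\,\rho(0,1)$.
This is zero over $\kk$, whereas over $\QQ[\lambda]$ it gives $o_\lambda(0,1,1)=pc_n\lambda^n$.
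By Fact \ref{fact:coth}, $o_\lambda$ therefore has no invariant primitive in $K^{\otimes p}$ if $\lambda\ne0$.

Put $\nu=1+\sigma+\dots+\sigma^{p-1}$. Since $K^{\otimes p}$ is acyclic, we can solve successively
\[
o_\lambda=d\theta_2,\qquad(1-\sigma)\theta_2=d\theta_1,\qquad\nu\theta_1=d\theta_0,
\]
with $\theta_j$ of degree $j$. Write $\theta_0=\kappa_\lambda t^{\otimes p}$.
If $\kappa_\lambda=0$, then $\theta_1=(1-\sigma)\zeta$ for some $\zeta$, because the degree $1$ part of $K^{\otimes p}$ is the regular representation. In that case $\theta_2-d\zeta$ is an invariant primitive of $o_\lambda$.
So $\kappa_\lambda\ne0$ whenever $\lambda\ne0$.

Make these choices for each $\lambda_e$, and let $\Theta_j$ be the sum over $e\in I$ of the cochains $\iota_e(\theta_j)$. They have weight $0$.
Suppose that $d\Theta_2=d\Phi$ with $\Phi$ invariant. We may take $\Phi$ of weight $0$. Applying Fact \ref{fact:wt} in degrees $2$, $1$ and $0$, we get in turn
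\[
\Theta_2-\Phi=dZ_1,\qquad\Theta_1-(1-\sigma)Z_1=dZ_0,\qquad\Theta_0=\nu Z_0,
\]
for some $Z_j\in\CC_p^j$ of weight $0$.
Thus $\sum_e\kappa_{\lambda_e}e^{\otimes p}=\nu Z_0$ in $A^{\otimes p}$.
Choose $e$ with $\lambda_e\ne0$, and a functional $f$ with $f(e)=1$ that vanishes on $I\setminus\{e\}$. Applying $f^{\otimes p}$ gives $\kappa_{\lambda_e}=p\,f^{\otimes p}(Z_0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Let $\pi'=\pi_1+P+\sum_e\iota_e(r_{\lambda_e})$, which has weight $0$ and satisfies $\pi'_p=0$.
By Proposition \ref{prop:YB}, it satisfies $\MC(k)$ for $k<p$, that is, $\SI(N)$ for $N\le p+1$. The $p$-th component of $\pi'\circ\pi'$ is $\sum_e\iota_e(o_{\lambda_e})$.

Suppose that $\pi$ satisfies $\pi_2=P$ and $\MC(k)$ for all $k\le p$. We work modulo the components of order greater than $p$.
If $\eta\in\LL_k^1$ with $k\ge2$, every expression containing $p$ copies of $\ad\eta$ then vanishes. So $\exp(\ad\eta)$ is a well-defined automorphism of the bracket, and it preserves our assumptions on $\pi$ when $k\geq 3$.

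Let $3\le k<p$, and assume that $\pi_i-\pi_i'$ has only positive weights for all $i<k$.
Comparing $\MC(k)$ for $\pi$ and $\pi'$, we see that the part of weight $\le0$ of $\pi_k-\pi_k'$ is a cocycle.
By Fact \ref{fact:wt} it is $d\eta$ for some $\eta$, which can be averaged to be invariant, as $k<p$. Applying $\exp(\pm\ad\eta)$ removes this part.

By induction, we may assume that $\pi_k-\pi_k'$ has only positive weights for all $k<p$.
The weight $0$ part of $\MC(p)$ now says that $\sum_e\iota_e(o_{\lambda_e})$ is a coboundary in $\LL_p$. This contradicts Lemma \ref{lem:obs}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:ring}, and proof of Theorem \ref{thm:sharp}(b)]
Suppose that the bracket of $A_3$ extends over a commutative ring $R$.
If an odd prime $p$ were not invertible in $R$, reduction modulo a maximal ideal containing $p$ would contradict Theorem \ref{thm:sharp}(a). This proves (ii)$\Rightarrow$(i).

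An extension over a field of characteristic zero with finitely many nonzero multiplications has finitely many nonzero structure constants. Together with $1/2$, they generate a finitely generated ring $R$ over which the extension is defined.
Such a ring has a finite residue field, necessarily of odd characteristic, which we have just excluded.
\end{proof}

\subsubsection{A counterexample without admissibility}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Let $A$ have basis $1,x,y,z,s,u,v$, where $xy=z$ and all other products of two basis elements different from $1$ are zero. We denote the dual basis by stars. Set
\[
\lr{y,u}=s\otimes v,\qquad\lr{u,s}=v\otimes z,\qquad\lr{u,x}=v\otimes v,
\]
and let all the brackets of basis elements not determined by skew-symmetry be zero.
This is a double bracket $P$, since it vanishes on $1$ and $z$, and the radical of $A$ kills $s$, $v$ and $z$.
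As a form, $P$ is supported on the rotations of the basis words $uv^*ys^*$, $sz^*uv^*$ and $xv^*uv^*$.
The only output that is also an input is $s$. So $P\circ P$ is supported on the rotations of $uv^*yz^*uv^*$, where its value is $1$.

Consider the words
\[
w_1=uv^*x^*uv^*,\qquad w_2=ux^*v^*uv^*,\qquad w_3=uv^*v^*ux^*,
\]
and let $w_i'$ be obtained from $w_i$ by replacing $x^*$ by the two letters $yz^*$.
The only nonzero product of cyclically adjacent letters in $w_i'$ is $y\cdot z^*=x^*$. By \eqref{eq:d}, $d\Phi(w_i')=\pm\Phi(w_i)$ for every $\Phi\in\LL_3^2$.
Moreover, $y\cdot z^*$ is the only product of basis letters different from $1$ that has a component along $u$, $v^*$ or $x^*$.
Hence, if $\Phi$ is supported on the rotations of $w_1$, the normalized cochain $d\Phi$ is supported on those of $w_1'$. It follows that $P\circ P$ is a coboundary.

If $\pi$ extends $P$, then $\MC(3)$ evaluated at the $w_i'$ gives $\pi_3(w_1)=\pm1$ and $\pi_3(w_2)=\pi_3(w_3)=0$.
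We evaluate $\MC(4)$ at $w=uv^*v^*uv^*uv^*$.
All products of adjacent letters of $w$ vanish, so $d\pi_4(w)=0$. Since $\widehat P(uv^*u)=0$, we also have $(\pi_3\circ P)(w)=0$.
Finally, $P(av^*uv^*)=x^*(a)$ for all $a\in A$, so \eqref{eq:circ} gives
\[
(P\circ\pi_3)(w)=\pi_3(w_3)-\pi_3(w_2)-\pi_3(w_1)=\pm1.
\]
This contradicts $\MC(4)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AKSM} A. Alekseev, Y. Kosmann-Schwarzbach and E. Meinrenken, \emph{Quasi-Poisson manifolds}, Canad. J. Math. 54 (2002), 3--29.
\bibitem{AM} A. Alekseev and E. Meinrenken, \emph{The non-commutative Weil algebra}, Invent. Math. 139 (2000), 135--172.
\bibitem{AIK} T. Arakawa, T. Ibukiyama and M. Kaneko, \emph{Bernoulli numbers and zeta functions}, Springer, 2014.
\bibitem{Art} M. Artin, \emph{On Azumaya algebras and finite dimensional representations of rings}, J. Algebra 11 (1969), 532--563.
\bibitem{FV} M. Fairon and D. Valeri, \emph{Double Poisson (vertex) algebra cohomology}, arXiv:2509.21232.
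\bibitem{FH1} D. Fern\'andez and E. Herscovich, \emph{Cyclic $A_\infty$-algebras and double Poisson algebras}, J. Noncommut. Geom. 15 (2021), 241--278.
\bibitem{FH} D. Fern\'andez and E. Herscovich, \emph{Double quasi-Poisson algebras are pre-Calabi-Yau}, Int. Math. Res. Not. 2022, no.~23, 18291--18345. Numbering as in arXiv:2002.10495.
\bibitem{IK} N. Iyudu and M. Kontsevich, \emph{Pre-Calabi-Yau algebras and noncommutative calculus on higher cyclic Hochschild cohomology}, arXiv:2011.11888.
\bibitem{IKV} N. Iyudu, M. Kontsevich and Y. Vlassopoulos, \emph{Pre-Calabi-Yau algebras and double Poisson brackets}, arXiv:1906.07134.
\bibitem{KTV} M. Kontsevich, A. Takeda and Y. Vlassopoulos, \emph{Pre-Calabi-Yau algebras and topological quantum field theories}, arXiv:2112.14667.
\bibitem{LV} J. Leray and B. Vallette, \emph{Pre-Calabi--Yau algebras and homotopy double Poisson gebras}, arXiv:2203.05062.
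\bibitem{MT} G. Massuyeau and V. Turaev, \emph{Quasi-Poisson structures on representation spaces of surfaces}, Int. Math. Res. Not. 2014, no.~1, 1--64.
\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Amer. Math. Soc., 2001.
\bibitem{Naef} F. Naef, \emph{Poisson brackets in Kontsevich's ``Lie World''}, arXiv:1608.08886.
\bibitem{Pro} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.
\bibitem{Sai} K. Saito, \emph{On a generalization of de Rham lemma}, Ann. Inst. Fourier 26 (1976), no.~2, 165--170.
\bibitem{VdB} M. Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. 360 (2008), 5711--5769.
\bibitem{Ye} W.-K. Yeung, \emph{Pre-Calabi-Yau structures and moduli of representations}, arXiv:1802.05398.
\end{thebibliography}

\end{document}
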